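\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\ev}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\tZ}{\tilde Z}
\newcommand{\dist}{\operatorname{dist}}

\title{The interval of analyticity of the intersection exponents\\ for three-dimensional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given the traces of $k$ Brownian motions started at the origin of $\R^3$, let $Z_t$ be the probability that another Brownian motion, started uniformly on the unit sphere, reaches radius $e^t$ without meeting them. The intersection exponent, defined by
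\[ \E[Z_t^\lambda]\approx e^{-t\,\xi(k,\lambda)},\qquad t\to\infty, \]
is known to be analytic for $\lambda>0$. We show that there is a number $\lambda_c\in(-\infty,0)$, independent of $k$, such that $\xi(k,\cdot)$ is finite and real analytic on $(\lambda_c,\infty)$, equals $-\infty$ below $\lambda_c$, and has no analytic continuation through $\lambda_c$. In particular, the exponents are analytic at $\lambda=0$.
\end{abstract}

\section{Introduction}

This paper identifies the largest real interval on which the intersection exponents of three-dimensional Brownian motion are analytic. Fix an integer $k\ge1$, let $X^1,\dots,X^k$ be independent Brownian motions in $\R^3$ started at $0$, and let $K$ be the union of their complete traces. Write $B_t$ for the open ball of radius $e^t$ about $0$, $S_t$ for its boundary, and $\sigma_t$ for the uniform probability measure on $S_t$. With $K$ frozen, let $u_t(x)$, $x\in\bar B_t$, be the probability that another Brownian motion $Y$ started at $x$ reaches $S_t$ without meeting $K$. Set $Z_t=\int u_t\,d\sigma_0$. Since $0<Z_t\le1$ almost surely, we may define, for every real $\lambda$,
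\[ \xi(k,\lambda):=-\limsup_{t\to\infty}\frac{\log\E[Z_t^\lambda]}{t},
\qquad \lambda_c:=\inf\{\lambda:\xi(k,\lambda)>-\infty\}. \]
For $\lambda>0$ this is the usual intersection exponent (see the end of Section~\ref{s.gap}). Negative values of $\lambda$ describe traces that are unusually hard to escape from.

Lawler, Schramm and Werner \cite{LSW} proved that the planar exponents are analytic on $(0,\infty)$. This completed their proof of the planar formula
\[ \xi_2(k,\lambda)=\frac{(\sqrt{24k+1}+\sqrt{24\lambda+1}-2)^2-4}{48}. \]
The right side continues analytically to $(-1/24,\infty)$ and no further, whatever the value of $k$.

No formula is known in three dimensions; see \cite{SLLLD} for numerical values. For $\lambda>0$, Lawler \cite{L} proved estimates up to constants and strict concavity. Lawler and Vermesi \cite{LV} studied convergence to the invariant measure on non-intersecting pairs. Analyticity on $(0,\infty)$ was proved by Gao, Li, Li, Liu and Liu \cite{GLLLL}, by means of a boundary Harnack principle for the complement of $K$. To our knowledge, analyticity at $0$ has remained open, as has the finiteness of $\xi(k,\lambda)$ for any $\lambda<0$.

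Our main result shows that the picture given by the planar formula holds in space as well.

\begin{theorem}\label{main}
The number $\lambda_c$ does not depend on $k$, and $-\infty<\lambda_c<0$. For every $k\ge1$:
\begin{itemize}
\item[(i)] The function $\xi(k,\cdot)$ is real analytic on $(\lambda_c,\infty)$. For each $\lambda$ in this interval, $\E[Z_t^\lambda]\asymp e^{-t\xi(k,\lambda)}$ for $t\ge1$.
\item[(ii)] This analytic function does not extend analytically to any neighborhood of $\lambda_c$.
\end{itemize}
\end{theorem}

One consequence is a large deviation estimate on both sides of the typical value of $Z_t$.

\begin{corollary}
Let $\lambda>\lambda_c$ and $\beta=\partial_\lambda\xi(k,\lambda)$. As $t\to\infty$ and then $\eps\to0$,
\[ t^{-1}\log\P\bigl[\,|\log Z_t+\beta t|\le\eps t\,\bigr]\to\lambda\beta-\xi(k,\lambda). \]
\end{corollary}

\begin{proof}
Weight $\P$ by $Z_t^\lambda$ and normalize. By Markov's inequality for $Z_t^{\pm\delta}$, with $\delta$ small, $-t^{-1}\log Z_t\to\beta$ in probability under the weighted measures. Now remove the weight.
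\end{proof}

We do not determine the value of $\lambda_c$, or whether $\xi(k,\lambda_c)$ is finite.

As in \cite{LSW}, we obtain the exponent from an isolated eigenvalue of an operator acting on functions that depend exponentially little on the paths near the origin. As in \cite{GLLLL}, the loss of memory comes from scales at which the boundary Harnack constant is bounded. For $\lambda<0$, however, the weight $Z_t^\lambda$ is unbounded, and it rewards paths that turn back and crowd together. We therefore use an operator that jumps from one good scale to the next, a device known in dynamics as inducing (see \cite{Y}). Good scales may be crossed many times by the paths. This makes long gaps between them so rare that H\"older's inequality controls the gaps for every $\lambda>\lambda_c$.

Section~\ref{s.op} defines the operator and reduces part (i) to three propositions. Section~\ref{s.prev} states the boundary Harnack principle and some hitting estimates. Section~\ref{s.neg} treats negative moments; the main step there is an exponential tail for a quasihyperbolic distance in the complement of $K$. Analyticity of the operator is proved in Section~\ref{s.an}, and the spectral gap in Section~\ref{s.gap}. Part (ii) is proved in Section~\ref{s.end}, by an argument modelled on Pringsheim's theorem on power series with nonnegative coefficients.

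Constants $c,C$ are positive, may depend on $k$, and may change at each occurrence. We write $f\asymp g$ for $cg\le f\le Cg$, $\mu(f)$ for $\int f\,d\mu$, and $e_1$ for $(1,0,0)$. For $a<b$, set $Z_{a,b}=\sigma_a(u_b)$. Let $\tZ_{a,b}$ be the same probability with the further requirement that $Y$ reach $S_b$ before $S_{a-1}$.

\section{The operator}\label{s.op}

Let $U_j=B_{j+1}\setminus\bar B_{j-1}$. Split each $X^i$ whenever it hits a sphere $S_j$, $j\in\Z$, other than the one it visited last. A piece starting on $S_j$ is a \emph{step at level $j$}; it ends on leaving $U_j$. Let $\eta_j$ consist of the $k$ chronological lists of steps at level $j$, which are almost surely finite. Write $\ev F_J=\sigma(\eta_j:j\in J)$. For integers $a<b$, the part of $K$ between $S_a$ and $S_b$ is $\ev F_{[a,b]}$-measurable.

The \emph{cut} $\omega_j$ records, for each path, its positions at its alternating visits to $S_{j+1},S_j,S_{j+1},\dots,S_{j+1}$. Let $N_j$ be the total number of returns to $S_j$ in these lists. The cut $\omega_j$ can be read from $\eta_j$, and also from $\eta_{j+1}$. By the strong Markov property, $\ev F_{\le j}$ and $\ev F_{>j}$ are independent given $\omega_j$. Let $\P_\omega$ be the law of $(\eta_j)_{j\ge1}$ given $\omega_0=\omega$. The densities in the proof of Lemma~\ref{l.mix} define it for every $\omega$.

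Fix an integer $m$ and a number $M\ge12$. For $x\in S_j\setminus K$, let $H_x$ be the exit distribution of $Y$ from $U_j$, restricted to the event that $Y$ avoids $K$, and let $|H_x|$ be its mass. Call $U_j$ \emph{regular} if these masses are positive and
\[ H_x/|H_x|\le M\,H_y/|H_y|\qquad\text{for all }x,y\in S_j\setminus K. \]

Let $I$ be the segment $[e^{-3}e_1,e^4e_1]$. A cut $\omega_j$ is \emph{clear} if $N_j\le m$ and all its points are at distance at least $2/M$ from $I$. Let $\ev C_j$ be the event that $\omega_{j-1}$ and $\omega_j$ are clear and that all steps at level $j$ stay at distance more than $1/M$ from $I$. Put
\begin{align*}
\ev H^-&=\ev C_{-3}\cap\ev C_{-2}\cap\ev C_{-1}\cap\{U_{-2}\text{ regular}\},& \ev G^-&=\ev H^-\cap\ev C_0\in\ev F_{[-3,0]},\\
\ev H^+&=\ev C_2\cap\ev C_3\cap\ev C_4\cap\{U_3\text{ regular}\},& \ev G^+&=\ev C_1\cap\ev H^+\in\ev F_{[1,4]}.
\end{align*}
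For $n\in\Z$, let $\ev H^\pm_n$ and $\ev G^\pm_n$ be the same events for the paths rescaled by $e^{-9n}$. The \emph{site} $n$ is \emph{good} if $\ev G_n:=\ev G_n^-\cap\ev G_n^+$ occurs. For $n\ge1$, let $\ev N_n$ be the event that none of the sites $1,\dots,n-1$ is good, and set
\[ \ev B_n=\ev G_0^+\cap\ev N_n\cap\ev G_n^-,\qquad
\ev E_n=\ev H_0^+\cap\ev N_n\cap\ev H_n^-,\qquad V_n=\tZ_{3,9n-1}. \]
Both $\ev E_n$ and $V_n$ are $\ev F_{[2,9n-1]}$-measurable. Define
\[ D(\lambda,\zeta)=\sum_{n\ge1}e^{\zeta n}\,\E[V_n^\lambda;\ev E_n], \]
and let $\ev D\subset\R^2$ be the interior of $\{D<\infty\}$.

A \emph{state} $\gamma$ consists of a configuration $(\eta_j)_{j\le0}$ satisfying $\ev G^-$ and a probability measure $\mu$ on $\bar B_{-9}$ with $\mu(u_0)>0$. Write $\omega(\gamma)$ for its cut $\omega_0$. Extend the configuration using $\P_{\omega(\gamma)}$, and set
\[ w_t=\mu(u_t)/\mu(u_0). \]
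On $\ev G_n^-$, rescaling $\mu$ and $(\eta_j)_{j\le9n}$ by $e^{-9n}$ gives a new state $\gamma^n$. The operator is
\[ T=T_{\lambda,\zeta}=\sum_{n\ge1}T_n,\qquad
T_nf(\gamma)=e^{\zeta n}\,\E_{\omega(\gamma)}\bigl[w_{9n}^\lambda f(\gamma^n);\ev B_n\bigr]. \]

Write $\gamma\sim_p\gamma'$ if there is a site $i\le0$ such that
\begin{itemize}
\item the two states have the same $\omega_{9i}$ and the same $\eta_j$ for $9i<j\le0$,
\item both measures are carried by $\bar B_{9i}$, and
\item $\ev G_n^-$ holds for at least $p$ sites $n\in(i,0]$.
\end{itemize}
Thus $\gamma\sim_0\gamma'$ means $\omega(\gamma)=\omega(\gamma')$. If $\gamma\sim_p\gamma'$ and both are given the same extension, then $\gamma^n\sim_{p+1}\gamma'^n$. With $\theta=(1-M^{-2})^{1/2}$, let $\ev A$ be the Banach space of measurable complex functions of states for which
\[ \|f\|:=\sup|f|+\sup\bigl\{\theta^{-p}|f(\gamma)-f(\gamma')|:p\ge0,\ \gamma\sim_p\gamma'\bigr\}<\infty. \]

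We will prove the following three propositions.

\begin{prop}\label{p.neg}
The number $\lambda_c$ is finite, negative and independent of $k$.
\end{prop}

\begin{prop}\label{p.good}
For every $\kappa>0$, one can choose $m$ and $M$ so that $\P[\ev G_0]>1/2$ and $\P[\ev N_n]\le Ce^{-\kappa n}$ for all $n$.
\end{prop}

\begin{prop}\label{p.op}
Suppose that $\P[\ev G_0]>1/2$.
\begin{itemize}
\item[(i)] $T_{\lambda,\zeta}$ is a bounded operator on $\ev A$, analytic in $(\lambda,\zeta)$ on the set where $(\operatorname{Re}\lambda,\operatorname{Re}\zeta)\in\ev D$.
\item[(ii)] For $(\lambda,\zeta)\in\ev D$ there are an eigenvalue $\rho\asymp D(\lambda,\zeta)$, an eigenfunction $h\ge c$ with $\|h\|\le C$, and a positive functional $\pi$ with $\pi(h)=1$, such that
\[ \|\rho^{-n}T^nf-\pi(f)h\|\le Ce^{-cn}\|f\|. \]
These constants depend only on $k,m,M$ and a bound on $|\lambda|$.
\item[(iii)] Suppose also that $\E[Z_{9n}^\lambda+\tZ_{3,9n}^\lambda;\ev N_n]\le Ce^{-(\zeta+\eps)n}$ for some $\eps>0$. If $\rho=1$, then $\E[Z_{9n}^\lambda]\asymp e^{-\zeta n}$. If $\rho<1$, then $\sum_ne^{\zeta n}\E[Z_{9n}^\lambda]<\infty$.
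\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}(i), assuming the propositions]
Let $\lambda_0>\lambda_c$. Choose $s>0$ and $q>1$ with $-s<\lambda_0$ and $-qs>\lambda_c$. The moments of order $-qs$ of $Z_t$ grow at most exponentially. By \eqref{e.compare} below, so do those of $\tZ_{3,t}$. Jensen's inequality then gives a $\zeta_0$ with $\E[Z_{9n}^{\lambda_0}]\ge ce^{-\zeta_0n}$. By H\"older's inequality, for every large enough $\kappa$ in Proposition~\ref{p.good},
\[ \E\bigl[Z_{9n}^{-s}+\tZ_{3,9n}^{-s};\ev N_n\bigr]\le Ce^{-(\zeta_0+2)n}. \]
Since $V_n\ge\tZ_{3,9n}$, all of Proposition~\ref{p.op} applies when $\lambda>-s$ and $\zeta<\zeta_0+2$.

The eigenvalue $\rho$ is simple and isolated, so it is real analytic in $(\lambda,\zeta)$ \cite[Section VII.1.3]{K}. We have $T_{\lambda,\zeta+\eps}\ge e^\eps T_{\lambda,\zeta}$ on nonnegative functions, so $\partial_\zeta\log\rho\ge1$. Part (iii) shows that $\rho(\lambda_0,\zeta_0+1)\ge1$. By the implicit function theorem, the equation $\rho=1$ has an analytic solution $\zeta(\lambda)$ near $\lambda_0$. Part (iii) and the monotonicity of $Z_t$ in $t$ now give $\E[Z_t^\lambda]\asymp e^{-t\zeta(\lambda)/9}$. Hence $\xi(k,\lambda)=\zeta(\lambda)/9$.
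\end{proof}

\section{Previous results and hitting estimates}\label{s.prev}

\subsection{The boundary Harnack principle}

We use the following case of \cite[Theorem 1.5]{GLLLL}. It is the only result that we take from that paper.

\begin{theorem}\label{t.bhp}
Let $U\subset\R^3$ be a domain and $F\subset U$ a compact set. Almost surely there is a finite $C=C(U,F,K)$ with the following property. If $f$ and $g$ are bounded positive harmonic functions on $U\setminus K$ that vanish continuously at the regular points of $K\cap U$, then $f(x)g(y)\le Cf(y)g(x)$ for all $x,y\in F\setminus K$.
\end{theorem}

Segments are polar, so $K$ almost surely misses every segment with rational endpoints that does not contain $0$. Hence $g(x)=|H_x|$, extended in the obvious way to $U_j\setminus K$, is positive. Apply the theorem to $f(x)=H_x(E)+\eps g(x)$, where $E\subset\partial U_j$ is Borel, and let $\eps\to0$. It follows that almost surely $U_j$ is regular for all large $M$.

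\subsection{Hitting estimates}

We use two facts that follow from the Poisson kernels of a ball and of its exterior. First, if $|x-z|\ge2r$, then
\begin{equation}\label{e.hit}
\text{the hitting measure of $\partial B(z,r)$ from $x$}\ \le\ \frac{6r}{|x-z|}\times\text{uniform probability}.
\end{equation}
Second, if $x\in S_a$ and $|a-b|\ge1$, the hitting measure of $S_b$ from $x$ is comparable to $\min(1,e^{b-a})\sigma_b$.

By rotation invariance, $Z_{a,b}$ increases with $a$, and it clearly decreases with $b$. Moreover,
\begin{equation}\label{e.compare}
\sup_{\bar B_{a-1}}u_b\le CZ_{a,b},\qquad cZ_{a-1,b}\le\tZ_{a,b}\le Z_{a,b}.
\end{equation}
Only the lower bound on $\tZ_{a,b}$ needs comment. Each time $Y$ reaches $S_a$ coming from $S_{a-1}$, its position has conditional law at most $C\sigma_a$. The expected number of these times is $(1-e^{-1})^{-1}$. If $Y$ reaches $S_b$ while avoiding $K$, then from one of these times it does so without returning to $S_{a-1}$.

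\section{Negative moments}\label{s.neg}

This section proves Proposition~\ref{p.neg}.

\subsection{Decoupling distant balls}

Let $W_N$ be the union of $N$ independent complete Brownian traces started with law $\sigma_0$. Let $F(A)$ be a nonnegative increasing measurable function of a closed set $A$ that depends only on $A\cap B_0$. For $b\ge1$, call $F$ \emph{$b$-tame} if $\E[F(W_N)]\le b^{N+1}$ for all $N\ge0$.

\begin{lemma}\label{l.dec}
Let $F_1,\dots,F_p$ be $b$-tame, and let the balls $B(z_i,r_i)$ satisfy, for each $i$,
\[ \min_{j\ne i}|z_i-z_j|\ge48b\,r_i,\qquad
\sum_{j\ne i}\frac{\sqrt{r_ir_j}}{|z_i-z_j|}\le\frac1{48b}. \]
Put $r_*=\max r_j$. Let $W$ be the union of $N$ independent Brownian traces. Suppose that each starting point $x$ satisfies $|x-z_j|\ge2r_j$ for all $j$, and $1+12b\sum_j\sqrt{r_jr_*}/|x-z_j|\le Q$. Then
\[ \E\Bigl[\prod_iF_i\bigl((W-z_i)/r_i\bigr)\Bigr]\le b^pQ^N. \]
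\end{lemma}

\begin{proof}
An excursion with label $i$ starts when a path hits $\partial B(z_i,r_i)$ and ends when it leaves $B(z_i,24br_i)$. Put $q_{ii}=1/(4b)$, and $q_{ij}=12r_j/|z_i-z_j|$ for $j\ne i$. Consider the event that a path started at $x$ makes exactly $n$ excursions, with labels $i_1,\dots,i_n$. By \eqref{e.hit}, the law of the excursions on this event is at most
\[ \frac{6r_{i_1}}{|x-z_{i_1}|}\,q_{i_1i_2}\cdots q_{i_{n-1}i_n} \]
times the law of independent excursions with uniform starting points. For independent excursions, $n$ in all, tameness bounds the expected product by $b^{p+n}$.

It remains to sum over the label sequences of each path, with a factor $b$ per excursion. The vector $v_j=r_j^{-1/2}$ satisfies $\sum_jbq_{ij}v_j\le v_i/2$. Therefore $\sum_{n\ge0}((bq)^n1)_j\le2\sqrt{r_*/r_j}$, and each path contributes at most $Q$.
\end{proof}

\subsection{Quasihyperbolic distances}

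For a closed set $A$ and $x,y\in B_0$, let
\[ d_A(x,y)=\inf\int\frac{|dz|}{\dist(z,A\cup S_0)}, \]
the infimum being over curves from $x$ to $y$ in $B_0\setminus A$. We begin with a crude first moment bound.

\begin{lemma}\label{l.crude}
If $|x|,|y|\le1/4$, then $\E[d_{W_N}(x,y)]\le C(N+1)^5$. In particular, the functions $A\mapsto1+d_A(x,y)$ are $b$-tame for a universal $b$.
\end{lemma}

\begin{proof}
Take a regular pentagon of circumradius $1/4$ in the plane bisecting $[x,y]$, centered at the midpoint. Join $x$ to $y$ by five arcs, each made of two segments through a vertex. The arcs lie in $\bar B(0,1/2)$. A point $z$ of one arc is at distance at least $c\dist(z,\{x,y\})$ from the others.

Let $j$ be large, and let $\ev V$ be the event that all five arcs come within $e^{-j}$ of $W_N$. The probability that $W_N$ comes within $2j^{-5}$ of $\{x,y\}$ is at most $4Nj^{-5}$. If it does not and $\ev V$ occurs, then $W_N$ hits five tubes, namely the closed $e^{-j}$-neighborhoods of the parts of the arcs at distance at least $j^{-5}$ from $\{x,y\}$. The Newtonian potential of length measure on an arc is at least $cj$ on its own tube. It is at most $C\log j$ on the other tubes and on $S_0$. So from those sets the tube is hit with probability at most $Cj^{-1}\log j$. Summing over which path hits which tube, and in which order, gives
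\[ \P[\ev V]\le C(N+1)^5(j^{-1}\log j)^5. \]

For $1\le i\le j$, cover each of the ten segments by balls of radius $2e^{-i}$ with centers spaced $e^{-i}$ apart. Let $\nu_i$ be the number of these balls that $W_N$ hits. Two balls that are $a$ positions apart on a segment are both hit by a given path with probability at most $Ce^{-i}/(1+a)$. Hence $\|\nu_i\|_2\le CN\sqrt i$. Off $\ev V$, one arc stays $e^{-j}$ away from $W_N$, and so $d_{W_N}(x,y)\le C+C\sum_{i\le j}\nu_i$. Thus
\[ \P[d_{W_N}(x,y)>v]\le\P[\ev V]+C(N+1)^2j^3v^{-2}. \]
With $j=v^{1/4}$ this is at most $C(N+1)^5v^{-5/4}\log^5v$, which is integrable at infinity.
\end{proof}

We now upgrade this to an exponential moment. The point is that a distance can be large only if $p$ well separated routes are all long. Let $\mathsf Q=[-1/4,1/4]^3$. Let $\Phi(A)$ be the least $v$ such that the pairs $(x,y)$ with $d_A(x,y)>v$ occupy at most a tenth of $\mathsf Q^2$.

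\begin{lemma}\label{l.exp}
There are $a>0$ and $b'$ such that $e^{a\Phi}$ is $b'$-tame.
\end{lemma}

\begin{proof}
Let $p=n^2$ and $J=J_0p$, where $J_0$ is a fixed integer larger than $32\cdot48b$. Fix a coordinate direction. Divide the perpendicular cross-section of $\mathsf Q$ into $4p$ equal squares, and group them by the parities of their coordinates into four classes of $p$ squares. Consider one class. If $z_i\in\mathsf Q$ lies over its $i$th square, then
\[ \sum_{j\ne i}|z_i-z_j|^{-1}\le\sum_{l=1}^n8l\cdot\frac{4n}l=32p. \]
So Lemma~\ref{l.dec} applies to the balls $B(z_i,1/J)$ and to $W_N$, with $Q=2$.

Independently for each $i$, and independently of $W_N$, choose a uniform line in the given direction through the $i$th square. Choose two independent uniform points $x_i,y_i\in\mathsf Q$ on it. Split $[x_i,y_i]$ into $J$ equal pieces. Let $d_{i,l}$ be the quasihyperbolic distance between the ends of the $l$th piece, computed in the ball of radius $1/J$ about its midpoint with $W_N$ removed. For any $\Lambda>0$,
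\[ 1+\Lambda\,1_{\{d_{W_N}(x_i,y_i)>\Lambda J\}}\le\frac1J\sum_{l=1}^J(1+d_{i,l}). \]
Let $\beta_i=\P[d_{W_N}(x_i,y_i)>\Lambda J\mid W_N]$. Multiply these inequalities over $i$ and expand the right side into an average of products. Lemmas~\ref{l.dec} and~\ref{l.crude} apply to each product, and so
\[ \E\bigl[(1+\Lambda)^{\sum_i\beta_i}\bigr]\le\E\Bigl[\prod_i(1+\Lambda\beta_i)\Bigr]\le b^p2^N. \]
Fix $\Lambda$ with $b(1+\Lambda)^{-1/30}\le e^{-1}$. Then $\sum_i\beta_i\le p/30$ for all three directions and all four classes, except with probability $12\cdot2^Ne^{-p}$.

Two independent uniform points of $\mathsf Q$ can be joined by changing one coordinate at a time, and each of the three moves is a uniform pair on a uniform line. Hence $\P[\Phi(W_N)>3\Lambda J_0p]\le12\cdot2^Ne^{-p}$ for every perfect square $p$. This gives $\E[e^{a\Phi(W_N)}]\le C2^N$ for small $a$.
\end{proof}

\subsection{Proof of Proposition \ref{p.neg}}

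\noindent{\sc Step 1: $\lambda_c<0$.}
Let $\eps$ be small and $\delta=\eps/100$. Put $z_l=e^{-2+l\delta}e_1$, $r_l=\eps|z_l|$, and $\Phi_l=\Phi((K-z_l)/r_l)$. Let $l$ run from $0$ until the cube $z_l+r_l\mathsf Q$ lies outside $\bar B_t$. By Fubini's theorem, nine tenths of the $l$th cube form a set of diameter at most $2\Phi_l$ for the length element $|dz|/\dist(z,K)$. Consecutive cubes overlap in more than half of their volumes, so consecutive sets intersect. Thus some curve from a point $x\in B_{-1}$ to $S_t$ has length at most $1+2\sum\Phi_l$ for this length element.

Follow the curve until the first point $y$ with $\dist(y,S_t)\le\frac12\dist(y,K)$. There $u_t(y)\ge1/4$. Before $y$, the gradient estimate for positive harmonic functions gives $|\nabla\log u_t|\le6/\dist(\cdot,K)$. By \eqref{e.compare},
\[ Z_t\ge c\,u_t(x)\ge c\exp\Bigl(-12\sum_l\Phi_l\Bigr). \]

Let $n=\lceil1/\delta\rceil$. Within a residue class of $l$ modulo $n$, successive values of $|z_l|$ have ratio at least $e$. For $\eps$ small in terms of $b'$, Lemma~\ref{l.dec} applies to such a class, with $p\le t+C$ and $Q\le Ce^{t/2}$. H\"older's inequality over the $n$ classes gives $\E[\exp(\frac an\sum\Phi_l)]\le e^{Ct}$ for $t\ge1$. Hence $\lambda_c\le-a/(12n)$.

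\medskip\noindent{\sc Step 2: $\lambda_c>-\infty$.}
We use renormalization with sprinkling, as introduced for random interlacements by Sznitman \cite{S}. See \cite{AP} for related lower bounds on first passage times.

For a ball $B$ of radius $R$, let $\ev P(v,B)$ be the union of the traces of a Poisson number, with mean $vR$, of Brownian motions started uniformly on $\partial B$. Let $B'\subset B$ be a ball. By the sweeping property of equilibrium measures, the paths that hit $B'$, taken from their hitting times, form a copy of $\ev P(v,B')$. Now let $B',B''\subset B$ have radius $r$ and centers at least $\ell r$ apart, where $\ell\ge32$. Assign each path to the ball that it hits first. By \eqref{e.hit}, at most a fraction $12/\ell$ of the entrance intensity is lost at each point of either sphere. After thinning, we find that
\begin{equation}\label{e.spr}
\ev P(v,B)\text{ contains independent copies of }\ev P(v',B')\text{ and }\ev P(v',B''),
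\end{equation}
where $v'=(1-12/\ell)v$.

Set $\ell_j=2^{j+5}$, $R_0=t_0=1$, and
\[ R_{j+1}=\ell_j^2R_j,\qquad t_{j+1}=(\ell_j^2-4\ell_j)t_j,\qquad v_{j+1}=\frac{v_j}{1-12/\ell_j}. \]
Then $t_j\ge cR_j$, and $v_j$ increases to a finite limit $v_\infty$. Given a closed set, call $x$ \emph{$j$-open} if, from some point within distance $R_j/\ell_j$ of $x$, Brownian motion leaves $B(x,R_j)$ without meeting the set with probability greater than $e^{-t_j}$. This is a decreasing event. Let $p_j$ be its probability for $\ev P(v_j,B(x,R_j))$.

Consider the points $x$ of the grid $(R_j/\ell_j)\Z^3$ with $B(x,R_j)\subset B(0,R_{j+1})$. Suppose that no two $j$-open ones are at distance $\ell_jR_j$ or more. Then the norms of the $j$-open ones lie in an interval of length $\ell_jR_j$. Between the radii $R_{j+1}/\ell_{j+1}$ and $R_{j+1}$ there are at least $\ell_j^2-2\ell_j$ consecutive shells of width $R_j(1+1/\ell_j)$. For all but $2\ell_j$ of them, each point of the inner boundary is within $R_j/\ell_j$ of a grid point that is not $j$-open. Such a shell is crossed without meeting the set with probability at most $e^{-t_j}$. Hence $0$ is not $(j+1)$-open. By \eqref{e.spr},
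\[ p_{j+1}\le(27\ell_j^9)^2p_j^2. \]
So $q_j=27^2\,2^{18}\ell_j^{18}p_j$ satisfies $q_{j+1}\le q_j^2$.

We claim that $p_0\to0$ as $v_0\to\infty$. The escape probabilities from $\bar B(0,1/32)$ are at most $C$ times the escape probability of a path $Y$ started uniformly on $\partial B(0,1/2)$ and stopped on $S_0$. The latter has mean $\E[e^{-v_0\chi}]$, where $\chi$ is the conditional probability that $W_1$ meets $Y$. Brownian traces in $\R^3$ are almost surely nonpolar \cite{DEK}, so $\chi>0$ and the claim follows. We may therefore choose $v_0$ so that $q_j\to0$.

With probability tending to $1$, none of the $O(\ell_j^3)$ grid points within $R_j/\ell_j$ of $\partial B(0,R_j)$ is $j$-open for $\ev P(v_\infty,B(0,eR_j))$. Rescale by $1/R_j$. We conclude that a Poisson number, with mean $ev_\infty R_j$, of paths started with law $\sigma_1$ makes $\sigma_0(u_1)\le e^{-cR_j}$ with probability tending to $1$.

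Take an infinite sequence of such paths, and list their excursions from $S_1$ to $S_2$ in order. Each path makes a geometric number of them. So for large $j$, with probability at least $1/2$, the first $n=\lceil CR_j\rceil$ excursions already force $\sigma_0(u_1)\le e^{-cR_j}$. Given the earlier excursions, each one starts with a law that is at most $C\sigma_1$. On the other hand, $X^1$ starts each further excursion from $S_1$ to $S_2$ according to a measure that is at least $c\sigma_1$. Therefore
\[ \P[Z_1\le e^{-cR_j}]\ge\tfrac12(c/C)^n\ge e^{-C'R_j}. \]
Hence $\E[Z_1^{-s}]=\infty$ for large $s$.

\medskip\noindent{\sc Step 3: independence of $k$.}
Adding paths decreases $Z_t$, so $\lambda_c(k)\ge\lambda_c(1)$. For the converse, let $\lambda<0$. By \eqref{e.compare} we may work with $\tZ_{0,t}$, which we denote by $\tZ_{(k)}$, and we may start the paths with law $\sigma_{-1}$.

Stopping a path at the end of its last crossing from $S_t$ to $S_{t+1}$ does not affect $\tZ_{(k)}$. So $\E[\tZ_{(k)}^\lambda]$ is at most the sum, over $n_1,\dots,n_k\ge1$, of the same moment for the paths stopped after $n_1,\dots,n_k$ crossings, on the event that these crossings occur. From $S_{t+1}$, a path returns to $S_{-1}$ according to a measure that is at least $ce^{-t}\sigma_{-1}$. A single path can therefore trace the $k$ stopped paths in succession, at the cost of a factor $(ce^{-t})^{k-1}$. If $\nu$ is its total number of crossings, it can do so only when $\max n_i\le\nu$. Thus
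\[ \E[\tZ_{(k)}^\lambda]\le(Ce^t)^{k-1}\,\E[\nu^k\tZ_{(1)}^\lambda]. \]
Since $\nu$ is geometric with a fixed parameter, H\"older's inequality shows that $\xi(k,\lambda)>-\infty$ whenever $\lambda>\lambda_c(1)$. \qed

\section{Analyticity}\label{s.an}

In this section we prove Propositions~\ref{p.good} and~\ref{p.op}(i). From now on, constants may depend on $m$, $M$ and a bound on $|\lambda|$, unless we say otherwise.

\subsection{Mixing across one level}

\begin{lemma}\label{l.mix}
(i) On $\{N_j\le m,\,N_{j+1}\le m\}$, the law of $(\omega_j,\omega_{j+1})$ has a density with respect to the product of its marginals that is bounded above and below by positive constants depending only on $k$ and $m$.

\noindent(ii) For $j=0,1$, if $\omega_{j-1}$ and $\omega_j$ are clear, then $\P[\ev C_j\mid\omega_{j-1},\omega_j]\ge c$.
\end{lemma}

\begin{proof}
It suffices to treat one path. Use products of uniform measures on spheres as reference measures. The density of a cut is $1-e^{-1}$ times a product of Poisson kernels of a ball and of the exterior of a ball.

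At level $j+1$ there are $N_j$ downward steps and $N_{j+1}+1$ upward steps. They can occur in any order that ends with an upward step. The two cuts and this order determine the endpoints of all the steps. For each order, the joint density is $1-e^{-1}$ times a product of at most $Cm$ Poisson kernels, which now include that of $U_{j+1}$. Each kernel is evaluated between two distinct spheres, where it is continuous and positive. This proves (i).

Given the cuts and the order, the steps at a level are independent Brownian paths conditioned on their endpoints. The probability that such a step at level $j$ avoids the closed $1/M$-neighborhood of $I$ is a ratio of Poisson kernels. This ratio is continuous and positive on the compact set of endpoints at distance at least $2/M$ from $I$, because $U_j$ remains connected when the neighborhood is removed. There are at most $2m+k$ steps, so (ii) follows.
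\end{proof}

Let $\nu$ be the law of $\omega_0$ restricted to clear cuts. Apply the lemma at levels $1$ and $9n$, together with the Markov property. For clear $\omega$, nonnegative $\ev F_{[2,9n-1]}$-measurable $F$, and $\varphi\ge0$, we get
\begin{equation}\label{e.prod}
\E_\omega\bigl[F\,\varphi(e^{-9n}\omega_{9n});\ev B_n\bigr]\asymp\E[F;\ev E_n]\,\nu(\varphi).
\end{equation}
Applying it at level $1$ only gives, for nonnegative $\ev F_{\ge2}$-measurable $F$,
\begin{equation}\label{e.one}
\E_\omega[F;\ev G_0^+]\le C\,\E[F].
\end{equation}

\begin{proof}[Proof of Proposition \ref{p.good}]
The levels visited by a path form a random walk that moves up with probability $e/(e+1)$. By a Chernoff bound, the probability that this walk, started at $0$, is at a level at most $t+1$ at some time after $r$ is at most $Ce^{t/2-cr}$. Hence
\[ \P\Bigl[\sum_{j=0}^tN_j\ge r\Bigr]\le Ce^{t/2-cr}, \]
with constants depending only on $k$.

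Let $\ev M_i=\{N_j\le m\text{ for }9i-5\le j\le9i+4\}$, and let $\eps$ be the probability that $N_{-4},\dots,N_4\le m$ but $\ev G_0$ fails. For fixed $m$, $\eps\to0$ as $M\to\infty$, by Section~\ref{s.prev} and the fact that $K\cap I=\emptyset$ almost surely. For a finite set $J$ of sites, apply Lemma~\ref{l.mix}(i) with $j=9i-5$ to each $i\in J$, starting with the largest. This gives
\[ \P\Bigl[\bigcap_{i\in J}(\ev M_i\setminus\ev G_i)\Bigr]\le(C(m)\eps)^{|J|}. \]
On $\ev N_{n+1}$, either $\ev M_i\setminus\ev G_i$ occurs for at least half of the sites $1,\dots,n$, or $\ev M_i$ fails for at least half of them. Each $N_j$ enters at most two of the events $\ev M_i$. So, once $C(m)\eps\le1$,
\[ \P[\ev N_{n+1}]\le2^n(C(m)\eps)^{n/2}+Ce^{9n/2-cmn/4}. \]
Choose first $m$ and then $M$ large. This also makes $\P[\ev G_0]>1/2$.
\end{proof}

\subsection{Exponential decay of memory}

\begin{lemma}\label{l.mem}
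Let $\gamma$ be a state, let its extension satisfy $\ev G_0^+$, and let $t\ge8$.

\noindent(i) We have $w_t\asymp\tZ_{3,t}$. On $\ev G_n^-$, also $w_{9n}\asymp V_n$.

\noindent(ii) If $\gamma\sim_p\gamma'$, and $w'_t$ is computed from $\gamma'$ with the same extension, then $|\log(w_t/w_t')|\le C\theta^p$.
\end{lemma}

By \eqref{e.one}, $\tZ_{3,t}>0$ almost surely on $\ev G_0^+$, and we assume this below.

\begin{proof}
Let $U_j$ be a regular shell. Let $f=u_a$ and $g=u_b$, where $a\ge b\ge j+1$ and $g>0$ on $S_j\setminus K$. Ratios $f/g$ are always considered on $\{g>0\}$. For $x\in S_j\setminus K$ we have $f(x)=H_x(f)$ and $g(x)=H_x(g)$. So $f(x)/g(x)$ is the mean of $f/g$ under the probability measure $gH_x/H_x(g)$. These measures, for different $x$, are within a factor $M^2$ of each other. Therefore:
\begin{itemize}
\item[(a)] $f/g$ varies by a factor of at most $M^2$ on $S_j$;
\item[(b)] the oscillation of $f/g$ on $S_j$ is at most $\theta^2$ times its oscillation on $\partial U_j$.
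\end{itemize}
By the strong Markov property, the values of $f/g$ in $B_j$ are averages of its values on $S_j$. If $U_j$ is the shell in $\ev G_n^-$ or $\ev G_n^+$, then $|H_y|\ge c$ at $y=e^je_1$, since $Y$ can follow the rescaled segment $I$. Regularity then gives
\begin{itemize}
\item[(c)] $f\le Cf(e^je_1)$ on $S_j$.
\end{itemize}

(i) Put $x^-=e^{-2}e_1$ and $x^+=e^3e_1$. The segment $[x^-,x^+]$ is at distance at least $1/M$ from $K$, and $u_0(x^-)\ge c$. By (a), $w_t\asymp u_t(x^-)$. By \eqref{e.compare}, (c) and Harnack's inequality,
\[ u_t(x^-)\le CZ_{2,t}\le C\tZ_{3,t}\le CZ_{3,t}\le Cu_t(x^+)\le Cu_t(x^-). \]
This is the first claim. On $\ev G_n^-$ we have $u_{9n}\ge c$ at $e^{9n-2}e_1$. By (a), $u_{9n}\ge cu_{9n-1}$ on $\bar B_{9n-2}$. Hence $w_{9n}\asymp w_{9n-1}\asymp V_n$.

(ii) By (i), we may assume that $p$ is large. Let $i$ be as in the definition of $\sim_p$, and let $i<n_1<\dots<n_p=0$ be sites satisfying $\ev G^-$. Put $l=\lceil p/2\rceil$, $a=9n_l-2$ and $y=e^ae_1$. Apply (a) at the site $0$, and (b) at the sites $n_{p-1},\dots,n_l$. This shows that $u_t/u_0$ is constant on $\bar B_a$ up to a factor $1+O(\theta^p)$. Since $\mu$ is carried by $\bar B_a$,
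\[ w_t=(1+O(\theta^p))\,u_t(y)/u_0(y). \]
The same holds for $\gamma'$.

The two traces agree outside $\bar B_{9i+1}$. From $y$, this ball is hit with probability at most $e^{3-9l}$. A path that hits it must then return to $S_a$, and by (c) it escapes from there with probability at most $Cu_t(y)$. Hence
\[ u_t(y)\le u'_t(y)+Ce^{-9l}u_t(y). \]
The same inequality holds with the two states exchanged, and with $0$ in place of $t$. Since $e^{-9l}\le\theta^p$, the claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{p.op}(i)}

On $\ev B_n$, put $\Delta=\log(V_n/w_{9n})$. By Lemma~\ref{l.mem}, $\Delta$ takes values in a fixed compact interval, and it changes by at most $C\theta^p$ when $\gamma$ is replaced by $\gamma'\sim_p\gamma$. Let $F_n$ be $\ev F_{[2,9n-1]}$-measurable, and let $\chi$ be a $C^1$ function on that interval. By \eqref{e.prod}, the operator
\[ f\mapsto\sum_n\E_{\omega(\gamma)}\bigl[F_n\,\chi(\Delta)f(\gamma^n);\ev B_n\bigr] \]
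on $\ev A$ has norm at most
\begin{equation}\label{e.norm}
C\,\|\chi\|_{C^1}\sum_n\E\bigl[|F_n|;\ev E_n\bigr].
\end{equation}
The operator $T_{\lambda,\zeta}$ has this form, with $F_n=e^{\zeta n}V_n^\lambda$ and $\chi(\Delta)=e^{-\lambda\Delta}$. Expand both factors in power series about a given point $(\lambda,\zeta)$. By \eqref{e.norm}, the resulting series of operators converges absolutely in the polydisk of radius $\eps$ as soon as $D(\operatorname{Re}\lambda-\eps,\operatorname{Re}\zeta+\eps)<\infty$. \qed

\section{Spectral gap}\label{s.gap}

\subsection{Proof of Proposition \ref{p.op}(ii)}

We use the cone method; see \cite{Li} for an account. Since $\ev E_1\supset\ev G_0\cap\ev G_1$ has positive probability, $D>0$. Also $\nu(1)>1/2$. By \eqref{e.prod} and Lemma~\ref{l.mem}(i),
\begin{equation}\label{e.doeb}
T(\varphi\circ\omega)(\gamma)\asymp D\,\nu(\varphi)\qquad\text{for all $\gamma$ and all }\varphi\ge0.
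\end{equation}

For $a\ge1$, let $\ev K$ be the cone of nonnegative $f\in\ev A$ such that $f(\gamma)\le e^{a\theta^p}f(\gamma')$ whenever $\gamma\sim_p\gamma'$. Write $f\preceq g$ if $g-f\in\ev K$. Let $f\in\ev K$ and $F=Tf$. By Lemma~\ref{l.mem}(ii), if $a$ is large enough and $a'=a(1+\theta)/2$, then
\[ F(\gamma)\le e^{(C+a\theta)\theta^p}F(\gamma')\le e^{a'\theta^p}F(\gamma')\qquad\text{for }\gamma\sim_p\gamma'. \]
The function $f$ varies by a factor of at most $e^a$ among states with the same cut. Disintegrating with respect to the cut and using \eqref{e.doeb}, we get $S:=\sup F\le C\inf F$.

These two facts imply that, for a fixed small $\eps$,
\[ \eps S\preceq F\preceq\eps^{-1}S. \]
Indeed, for $\gamma\sim_p\gamma'$ the quantity $e^{a\theta^p}F(\gamma')-F(\gamma)$ lies between $c\theta^pS$ and $C\theta^pS$, while $e^{a\theta^p}-1\asymp\theta^p$.

Hilbert's projective distance between $f$ and $g$ is the infimum of $\log(\beta/\alpha)$ over all $\alpha,\beta>0$ with $\alpha g\preceq f\preceq\beta g$. We have shown that $T$ maps $\ev K$ into a part of $\ev K$ whose diameter $d$ is at most $4\log(1/\eps)$. By Birkhoff's theorem \cite{B}, $T$ then contracts this distance by the factor $\tanh(d/4)<1$.

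On $\ev K$ the norm is comparable to the supremum norm. So $-g\preceq f\preceq g$ implies $\|f\|\le C\sup g$. It follows that, for a fixed state $\gamma_0$, the sequence $T^n1/T^n1(\gamma_0)$ is Cauchy in $\ev A$. Its limit $h$ satisfies $Th=\rho h$, $h\ge c$ and $\|h\|\le C$. By \eqref{e.doeb}, $\rho\asymp D$.

For $f\in\ev K$ with $\inf f>0$, let $\alpha_n,\beta_n$ be the best constants in $\alpha_nh\preceq\rho^{-n}T^nf\preceq\beta_nh$. These sequences are monotone, $\beta_1\le C\|f\|$, and $\beta_n/\alpha_n\le1+Ce^{-cn}$. Their common limit $\pi(f)$ satisfies the required estimate. The estimate extends to all of $\ev A$, because $f+2\|f\|\in\ev K$ for real $f$. Finally, $\pi$ is positive because $T$ is. \qed

\subsection{Proof of Proposition \ref{p.op}(iii)}

Take $\mu=\sigma_0$, and define the states $\gamma^n$, $n\ge1$, from $\mu$ and the unconditioned paths. Put
\begin{align*}
b_n&=e^{\zeta n}\E[\mu(u_{9n})^\lambda], &
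\alpha_n(f)&=e^{\zeta n}\E[\mu(u_{9n})^\lambda f(\gamma^n);\ev N_n\cap\ev G_n^-],\\
b'_n&=e^{\zeta n}\E[\mu(u_{9n})^\lambda;\ev N_n], &
g_n(\gamma)&=e^{\zeta n}\E_{\omega(\gamma)}[w_{9n}^\lambda;\ev G_0^+\cap\ev N_n].
\end{align*}
By the hypothesis, Lemma~\ref{l.mem}(i) and \eqref{e.one}, the quantities $b'_n$, $\alpha_n(1)$ and $\sup g_n$ are at most $Ce^{-\eps n}$. Also $T_n1\le g_n$, and $T_11\ge c$ by \eqref{e.prod}. Here and in the rest of this proof, constants may depend on $\zeta$.

Decomposing according to the good sites among $1,\dots,n-1$ gives
\[ b_n=b'_n+\sum_{r\ge0}\ \sum_{n_0+\dots+n_{r+1}=n}\alpha_{n_0}\bigl(T_{n_1}\cdots T_{n_r}g_{n_{r+1}}\bigr). \]
If $\rho<1$, then $\sum_nb_n\le C+C\sum_r\rho^r<\infty$.

Suppose that $\rho=1$. The kernels $f\mapsto T_n(hf)/h$ have total mass $1$ when summed over $n$. They define a Markov chain $(\tau_r,\gamma_r)$ in which $n$ is the increment of $\tau$. Start it with the law proportional to $\alpha_n(h\,\cdot)$. Writing $\hat\E$ for its expectation, we have
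\[ b_n=b'_n+\Bigl(\sum_i\alpha_i(h)\Bigr)\sum_{j<n}\sum_{r\ge0}\hat\E\bigl[(g_{n-j}/h)(\gamma_r);\tau_r=j\bigr]. \]
Each $j$ is visited at most once, so $b_n\le C$. The initial time and the increments have uniform exponential tails. Hence there is a $J$ such that, for $n>J$, the chain visits $[n-J,n-1]$ with probability at least $1/2$. Each increment equals $1$ with conditional probability at least $c$. So the chain visits $n-1$ with probability at least $c^J/2$. Since $g_1\ge c$, the $b_n$ are bounded below. \qed

\medskip
The proof of Theorem~\ref{main}(i) is now complete. For $\lambda>0$, the same argument works with $\mu=\delta_{e_1}$, and gives $\E[u_t(e_1)^\lambda]\asymp e^{-t\xi(k,\lambda)}$. The usual definition of the exponent, as in \cite{GLLLL}, uses the escape probability $Z_t^*$ from $e_1$ when the $X^i$ are stopped on $S_t$. Clearly $Z_t^*\ge u_t(e_1)$. Given the stopped paths, with probability $(1-e^{-1})^k$ none of them returns to $\bar B_{t-1}$, and then $Z_t^*\le u_{t-1}(e_1)$. So the two definitions agree.

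\section{The singularity at $\lambda_c$}\label{s.end}

We now prove Theorem~\ref{main}(ii). Suppose that it fails. Then $\zeta_*(s):=9\xi(k,-s)$, $0\le s<-\lambda_c$, extends to a real analytic function on a neighborhood of $[0,s_2]$, for some $s_2>-\lambda_c$. Fix $s_1\in(-\lambda_c,s_2)$. We will show that $\xi(k,-s_1)>-\infty$, which contradicts the definition of $\lambda_c$.

Choose $r\in(0,1)$ and $C_1$ such that $|\zeta_*^{(i)}(s)|\le C_1\,i!\,r^{-i}$ for all $i\ge0$ and $s\in[0,s_2]$. Put $R=2C_1/r$. Take $\kappa$ large in terms of $k,r,C_1,s_1,s_2$, and take $m,M$ from Proposition~\ref{p.good}.

Say that $s$ is \emph{reached} if $(-s,\zeta_*(s))\in\ev D$ and $\rho(-s',\zeta_*(s'))=1$ for all $s'$ near $s$. By the proof of Theorem~\ref{main}(i) with $\lambda_0=0$, the point $0$ is reached.

\begin{lemma}\label{l.reach}
There is a $\delta>0$ such that if $s\in[0,s_2]$ is reached, then so is every point of $[s,s+\delta)$.
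\end{lemma}

\begin{proof}
No constant in this proof depends on $s$.

\medskip\noindent{\sc Step 1.}
We change variables so that the large weights have nonnegative Taylor coefficients. Let
\[ \phi(z)=\frac r4\bigl(1-\sqrt{1-z}\bigr),\qquad\psi(z)=\zeta_*(s+\phi(z))-\zeta_*(s). \]
The coefficients of $\phi$ are nonnegative, they sum to $r/4$, and $\phi^2=\frac r2\phi-\frac{r^2}{16}z$. So $\phi^i$ is dominated coefficientwise by $(r/2)^{i-1}\phi$. Hence the absolute values of the coefficients of $\psi$ are dominated by those of $R\phi$.

Put $L_n=-\log V_n\ge0$ and
\[ F_n(z)=\exp\bigl((s+\phi(z))L_n+(\zeta_*(s)+\psi(z))n\bigr). \]
On the event $\{L_n>2Rn\}$, the series $\phi L_n+\psi n$ has nonnegative coefficients, and therefore so does $F_n$. Define
\[ a(z)=\sum_{j\ge0}a_jz^j=\sum_n\E\bigl[F_n(z);\ev E_n,\ L_n>2Rn\bigr]. \]
This series converges near $0$, because $(-s,\zeta_*(s))\in\ev D$. Since $\rho=1$ at that point, Proposition~\ref{p.op}(ii) gives $a_0\le D\le C$.

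On $\{L_n\le2Rn\}$ and for $|z|<1$, we have $|F_n(z)|\le e^{C_2n}$, where $C_2=2R(s_2+1)+C_1+R$. We take $\kappa>C_2+2R+2$. Then the contribution of these events to $D$ is finite at $(\lambda,\zeta)$ whenever $\lambda\ge-s_2-1$ and $\zeta\le C_1+R+1$.

\medskip\noindent{\sc Step 2.}
We show that $a(z)$ converges in a disk that does not depend on $s$. Let $T(z)$ be the operator with parameters $\lambda=-s-\phi(z)$ and $\zeta=\zeta_*(s)+\psi(z)$. Its weight on $\ev B_n$ is $F_n(z)e^{(s+\phi(z))\Delta}$. By Cauchy's estimates in the unit disk, the Taylor coefficients of the second factor are functions of $\Delta$ with bounded $C^1$ norms.

Let $h$ and $\pi$ belong to $T(0)$. Write the $j$th coefficient of $T(z)$ as $P_j+P_j'$, where $P_j$ is the term that combines the $j$th coefficient of $F_n$ on $\{L_n>2Rn\}$ with the factor $e^{s\Delta}$. By \eqref{e.norm} and \eqref{e.prod},
\begin{equation}\label{e.coef}
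\|P_j\|\le Ca_j,\qquad\pi(P_jh)\ge ca_j,\qquad\|P_j'\|\le C(1+a_0+\dots+a_{j-1}).
\end{equation}

Since $s$ is reached, the leading eigenvalue of $T(z)$ equals $1$ for $z$ near $0$. Write the corresponding analytic eigenfunction as $h+g(z)$, with $\pi(g(z))=0$ and $g(0)=0$. With $\Theta(z)=T(z)-T(0)$, the eigenvalue equation gives
\begin{equation}\label{e.eig}
(1-T(0))g=\Theta(h+g),\qquad\pi(\Theta h)=-\pi(\Theta g).
\end{equation}
By Proposition~\ref{p.op}(ii), $1-T(0)$ has an inverse of norm at most $C$ on $\ker\pi$.

Fix an integer $J$ and $\tau\in[0,1/2]$. For a power series $f=\sum f_jz^j$, set $[f]=\sum_{j=1}^J\|f_j\|\tau^j$. Comparing coefficients in \eqref{e.eig} and using \eqref{e.coef}, we obtain
\[ [\Theta]\le C([a]+\tau),\qquad[g]\le C[\Theta](1+[g]),\qquad[a]\le C[\Theta][g]+C\tau(1+[a]). \]
Hence there are constants $c_3$ and $C_3$, independent of $J$, such that
\[ [a]\le c_3\text{ and }\tau\le c_3\quad\Longrightarrow\quad[a]\le C_3([a]^2+\tau). \]
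Decreasing $c_3$, we may assume that the conclusion implies $[a]\le2C_3\tau$. Now $[a]$ is continuous in $\tau$ and vanishes at $\tau=0$. So it stays below $c_3$ for $\tau\le\tau_0:=\min(c_3,c_3/(4C_3))$. Letting $J\to\infty$ gives $a(\tau_0)<\infty$.

\medskip\noindent{\sc Step 3.}
Put $\delta=\phi(\tau_0)/3$. On $\{L_n>2Rn\}$ we have $\phi(\tau_0)L_n+\psi(\tau_0)n\ge\frac32\delta L_n$. Thus
\[ \sum_n\E\bigl[e^{(s+3\delta/2)L_n+\zeta_*(s)n};\ev E_n,\ L_n>2Rn\bigr]<\infty. \]
For $0\le t<\delta$ we have $|\zeta_*(s+t)-\zeta_*(s)|\le Rt$. On the same event, therefore,
\[ tL_n+(\zeta_*(s+t)-\zeta_*(s))n\le\tfrac32tL_n. \]
Since $t<\delta$ and $n\le L_n/(2R)$, the sum remains finite when both parameters are perturbed slightly. Together with the end of Step 1, this shows that $(-s-t,\zeta_*(s+t))\in\ev D$. The eigenvalue $\rho$ is analytic along this curve and equals $1$ near $t=0$, so it equals $1$ throughout.
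\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Lemma~\ref{l.reach}, $s_2$ is reached. Consider the Markov chain of Section~\ref{s.gap} with parameters $(-s_2,\zeta_*(s_2))$, started at time $0$ from a state $\gamma$. It visits $n$ with probability at most $1$, and so
\[ e^{\zeta_*(s_2)n}\,\E_{\omega(\gamma)}\bigl[w_{9n}^{-s_2};\ev G_0^+\cap\ev G_n^-\bigr]
=\sum_{p\ge1}\ \sum_{n_1+\dots+n_p=n}T_{n_1}\cdots T_{n_p}1(\gamma)\le C. \]
By Lemma~\ref{l.mem}(i), $w_{9n}\le CZ_{3,9n}$. Averaging over the configuration at levels $j\le0$, with $\mu=\sigma_{-9}$, we get
\[ \E\bigl[Z_{3,9n}^{-s_2};\ev G_0\cap\ev G_n\bigr]\le Ce^{C_1n}. \]

Let $-i$ be the last good site before $0$, and $n+j$ the first good site after $n$. Given values $i,j\ge1$ occur with probability at most $\min(\P[\ev N_i],\P[\ev N_j])\le Ce^{-\kappa(i+j)/2}$. Moreover, $Z_{9n}\ge Z_{3-9i,\,9(n+j)}$. Scaling and H\"older's inequality give
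\[ \E[Z_{9n}^{-s_1}]\le C\sum_{i,j\ge1}e^{C_1(n+i+j)}\,e^{-\kappa(1-s_1/s_2)(i+j)/2}\le Ce^{C_1n}, \]
provided that $\kappa>2C_1/(1-s_1/s_2)$. Hence $\xi(k,-s_1)>-\infty$, although $-s_1<\lambda_c$. This contradiction completes the proof.
\end{proof}

\end{document}
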